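\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{construction}[theorem]{Construction}
\newtheorem*{remark}{Remark}
\newenvironment{poc}{\begin{proof}[Proof of claim]}{\end{proof}}
\newcommand{\mycase}[1]{\par\medskip\noindent\textbf{#1}\quad}

\title{The exact trade-off between edge density, minimum degree and chromatic number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Wu and Xue determined the largest asymptotic edge density $f(r,\delta)$ of $H$-free graphs with minimum degree at least $\delta n$ and unbounded chromatic number, where $\chi(H)=r$, the chromatic threshold of $H$ is $\frac{2r-5}{2r-3}$, and $\delta$ is at most this threshold. We show that for $H=K_r$ any density above $f(r,\delta)$ already forces $(r-1)$-colorability, with no error term and for every $n$. This follows from an exact theorem that unifies those of Brouwer and of Andr\'asfai, Erd\H{o}s and S\'os: for every $K_r$-free graph that is not $(r-1)$-partite, some blowup of $K_{r-3}\vee C_5$ of the same order has at least as many edges and at least as large a minimum degree. We go on to determine the extremal density of $K_r$-free graphs for every minimum degree ratio and every lower bound on the chromatic number.

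For general $H$, we prove that density $f(r,\delta)+\varepsilon$ forces chromatic number $O(1/\varepsilon)$, and that this order cannot be improved. If $H$ has a color-critical edge, it forces chromatic number at most $r-1$.
\end{abstract}

\section{Introduction}

How dense must an $H$-free graph be before it can be colored with few colors? When density is measured by the minimum degree, the answer is given by the \textbf{chromatic threshold} $\delta_\chi(H)$. This is the infimum of those $d$ for which the $H$-free graphs $G$ with $\delta(G)\ge d|G|$ have bounded chromatic number. The problem goes back to Erd\H{o}s and Simonovits~\cite{ES}, and was solved by Allen, B\"ottcher, Griffiths, Kohayakawa and Morris~\cite{ABGKM}: if $\chi(H)=r\ge3$, then
\[
\delta_\chi(H)\in\Big\{\frac{r-3}{r-2},\ \frac{2r-5}{2r-3},\ \frac{r-2}{r-1}\Big\},
\]
and the largest value is avoided exactly when the decomposition family of $H$ contains a forest. The clique $K_r$ takes the middle value~\cite{GL,Nik}. Graphs close to the threshold were described in~\cite{Kim}.

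Recently, Wu and Xue~\cite{WX} asked how many edges make up for a minimum degree below the threshold. For $r\ge3$ and $\frac{2r-5}{2r-2}\le\delta\le\frac{3r-7}{3r-4}$, put
\begin{equation}\label{eq:par}
\eta=1-\delta,\qquad y=\min\Big\{\eta,\frac{5-6\eta}{5r-14}\Big\},\qquad s=1-(r-3)y,
\end{equation}
and, with $x_+=\max\{x,0\}$,
\[
f(r,\delta)=\frac{1-(r-3)y^2-(2s-2\eta)^2-(2\eta-s)^2}{2}+(2s-3\eta)_+^2 .
\]
For example, $f(3,\delta)=2\delta(1-2\delta)+(3\delta-1)_+^2$. At the left end of the range, $f$ equals the Tur\'an value $\frac{r-2}{2r-2}$. For $\delta\le\frac{2r-5}{2r-3}$ the last term vanishes and $f$ is the function $f_1$ of~\cite{WX}. In that range, Wu and Xue proved that if $\delta_\chi(H)=\frac{2r-5}{2r-3}$, then every $n$-vertex $H$-free graph with $\delta(G)\ge\delta n$ and $\chi(G)\to\infty$ has at most $(f(r,\delta)+o(1))n^2$ edges. They also showed that blowups of Borsuk--Hajnal graphs attain this bound. Their proof colors the graph with a number of colors that depends on the size of a regular partition, so it leaves open how large the chromatic number can really be above this density.

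For $H=K_r$, the optimal conclusion $\chi(G)\le r-1$ is classical when only one of the two parameters is controlled. Andr\'asfai, Erd\H{o}s and S\'os~\cite{AES} obtained it from $\delta(G)>\frac{3r-7}{3r-4}n$, and Brouwer~\cite{Bro} found the number of edges that forces it (see also~\cite{KP}). Liu, Ren and Wang~\cite{LRW} recently found the sharp condition in terms of the minimum and the maximum degree. All these problems have extremal graphs that are blowups of
\[
W_r:=K_{r-3}\vee C_5 ,
\]
and such blowups also govern exact stability for Tur\'an's theorem~\cite{EGS,KRS}. Our first result shows that they are extremal for size and minimum degree simultaneously.

\begin{theorem}\label{thm:exact}
Let $r\ge3$ and let $G$ be a $K_r$-free graph with $\chi(G)\ge r$. Then there is a blowup $B$ of $W_r$ with
\[
|B|=|G|,\qquad \delta(B)\ge\delta(G),\qquad e(B)\ge e(G).
\]
\end{theorem}

The proof uses neither of the two classical theorems. Optimizing over blowups gives the following.

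\begin{theorem}\label{thm:density}
Let $r\ge3$ and $\delta\ge\frac{2r-5}{2r-2}$. If $G$ is an $n$-vertex $K_r$-free graph with $\delta(G)\ge\delta n$ and $\chi(G)\ge r$, then $\delta\le\frac{3r-7}{3r-4}$ and $e(G)\le f(r,\delta)n^2$.
\end{theorem}

Thus, for cliques, the hypothesis $\chi(G)\to\infty$ in~\cite{WX} can be weakened to $\chi(G)\ge r$, the error term can be dropped, and the range of $\delta$ can be extended as far as such graphs exist. Above the chromatic threshold one more chromatic number is possible, and we settle that case too.

\begin{theorem}\label{thm:four}
Let $r\ge3$ and $\delta>\frac{2r-5}{2r-3}$. If $G$ is an $n$-vertex $K_r$-free graph with $\delta(G)\ge\delta n$ and $\chi(G)\ge r+1$, then $\delta\le\frac{19r-47}{19r-28}$ and $e(G)\le g(r,\delta)n^2$, where
\[
g(r,\delta)=\frac\delta2+\frac{(29\eta-19s)(8\eta-5s)}{14},\qquad \eta=1-\delta,\quad s=1-(r-3)\eta .
\]
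\end{theorem}

\begin{remark}
Both bounds are asymptotically attained (Section~\ref{sec:extremal}). Together with the constructions of~\cite{WX} and Theorem~\ref{thm:BT} below, they determine, for all $\delta$ and all $c\ge r$, the largest limiting value of $e(G)/n^2$ over $K_r$-free graphs with $\delta(G)\ge(\delta-o(1))n$ and $\chi(G)\ge c$. In the table, a dash means that there are no such graphs.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|ccc}
 & c=r & c=r+1 & c\ge r+2\\ \hline
\delta\le\frac{2r-5}{2r-2} & \frac{r-2}{2r-2} & \frac{r-2}{2r-2} & \frac{r-2}{2r-2}\\
\frac{2r-5}{2r-2}<\delta\le\frac{2r-5}{2r-3} & f(r,\delta) & f(r,\delta) & f(r,\delta)\\
\frac{2r-5}{2r-3}<\delta\le\frac{19r-47}{19r-28} & f(r,\delta) & g(r,\delta) & -\\
\frac{19r-47}{19r-28}<\delta\le\frac{3r-7}{3r-4} & f(r,\delta) & - & -
\end{array}
\]
\end{remark}

We now turn to general forbidden graphs.

\begin{theorem}\label{thm:H}
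Let $\chi(H)=r\ge3$, let $\frac{2r-5}{2r-2}\le\delta\le\frac{3r-7}{3r-4}$ and $\varepsilon>0$, and let $n$ be sufficiently large. Suppose that $G$ is an $n$-vertex $H$-free graph with $\delta(G)\ge\delta n$ and $e(G)\ge(f(r,\delta)+\varepsilon)n^2$.
\begin{itemize}
\item[\rm(a)] $G$ can be made $(r-1)$-partite by deleting $o(n^2)$ edges.
\item[\rm(b)] If $H$ has a color-critical edge, then $\chi(G)\le r-1$.
\item[\rm(c)] If the decomposition family of $H$ contains a forest, then $\chi(G)\le C/\varepsilon$, where $C$ depends only on $H$.
\end{itemize}
\end{theorem}

Parts (a) and (b) are density versions of the minimum degree theorems of Alon and Sudakov~\cite{AS} and of Erd\H{o}s and Simonovits~\cite{ES}. Part (c) applies to every $H$ with $\delta_\chi(H)=\frac{2r-5}{2r-3}$, so it contains the theorem of Wu and Xue stated above. Its dependence on $\varepsilon$ is best possible.

\begin{theorem}\label{thm:lower}
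Let $r\ge3$, $H=P_4\vee K_{r-2}[2]$ and $\frac{2r-5}{2r-2}<\delta\le\frac{2r-5}{2r-3}$. There is $c>0$ such that, for every sufficiently small $\varepsilon>0$ and all large $n$, some $n$-vertex $H$-free graph $G$ satisfies $\delta(G)\ge\delta n$, $e(G)\ge(f(r,\delta)+\varepsilon)n^2$ and $\chi(G)\ge c/\varepsilon$.
\end{theorem}

This graph $H$ contains $K_r$ and has the path $P_4$ in its decomposition family, so $\delta_\chi(H)=\frac{2r-5}{2r-3}$. Wu and Xue also prove a smaller density bound when $\delta_\chi(H)=\frac{r-3}{r-2}$; we do not sharpen that result.

\section{Preliminaries}

\paragraph{Notation.}
The \textbf{non-degree} of a vertex $v$ of $G$ is $|G|-d(v)$. We count $v$ among its own non-neighbors, so the non-degrees sum to $|G|^2-2e(G)$. We write $\bar e(G)$ for the number of non-adjacent pairs of distinct vertices, and $\vee$ for the join. A \textbf{blowup} replaces vertices by non-empty independent sets, called classes, and edges by complete bipartite graphs. In $K_k[t]$ all classes have size $t$. A blowup of $W_r$ has five \textbf{cycle classes} and $r-3$ \textbf{apex classes}.

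The \textbf{decomposition family} of an $r$-chromatic graph $H$ consists of the graphs induced by two color classes of an $r$-coloring of $H$. An edge is \textbf{color-critical} if deleting it lowers the chromatic number. A \textbf{transversal} of disjoint sets has one vertex from each set.

When vertices carry non-negative weights, the degree of a vertex is the total weight of its neighbors, and the \textbf{edge weight} is the sum over all edges of the product of the weights of the ends. By Mantel's theorem, a triangle-free graph of total weight $s$ has edge weight at most $s^2/4$.

\subsection{Extremal graphs}\label{sec:extremal}

Each of the following weightings has total weight $1$ and minimum degree $\delta$. Rounding to non-empty classes gives $n$-vertex blowups with minimum degree $\delta n-O(1)$.

\begin{construction}\label{con:five}
Let $\eta,y,s$ be as in \eqref{eq:par} and let $\rho=(2s-3\eta)_+$. Give each apex vertex of $W_r$ weight $y$, and give the cycle the weights
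\[
\rho,\quad \rho,\quad s-\eta-\rho,\quad 2\eta-s,\quad s-\eta-\rho .
\]
The edge weight is $f(r,\delta)$.
\end{construction}

The \textbf{Gr\"otzsch graph} has vertices $o$ and $p_j,q_j$ for $j\in\mathbb Z_5$, and edges $oq_j$, $p_jp_{j+1}$ and $q_jp_{j\pm1}$. It is triangle-free and $4$-chromatic.

\begin{construction}
With $\eta,s$ as in Theorem~\ref{thm:four}, let $t=(2s-3\eta)/3$ and $u=(29\eta-19s)/7$. Give $o$ the weight $12t+3u$, give $p_1,\dots,p_5$ the weights $9t+(2,3,2,2,2)u$, and give $q_1,\dots,q_5$ the weights $6t+(2,1,2,1,1)u$. Join the result to $K_{r-3}$ with all weights $\eta$. Every degree is $\delta$, except that $p_2,q_1,q_3$ have degree $\delta+u$. These three vertices have total weight $8\eta-5s$, so the edge weight is $g(r,\delta)$.
\end{construction}

We also need the Vega graphs, for which we follow~\cite{LPR}. For $i\ge2$, the graph $\Upsilon_i$ has \emph{inner} vertices $\mathbb Z_{3i-1}$, with $j$ adjacent to $j+i,\dots,j+2i-1$, a hexagon $avcubw$, and an edge $xy$. The vertex $x$ is joined to $a,b,c$, and $y$ is joined to $u,v,w$. Finally, $a,u$ are joined to $0,\dots,i-1$, while $b,v$ are joined to $i,\dots,2i-1$, and $c,w$ are joined to $2i,\dots,3i-2$. A \textbf{Vega graph} is obtained from some $\Upsilon_i$ by deleting a possibly empty subset of $\{y,2i-1\}$.

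\subsection{Known results}

\begin{theorem}[Haxell~\cite{Hax}]\label{thm:hax}
Let $J$ be a graph whose vertex set is partitioned into independent sets $A_1,\dots,A_k$ with no independent transversal. Then there are a non-empty $I\subseteq[k]$ and at most $|I|-1$ edges inside $\bigcup_{i\in I}A_i$ such that every vertex of $\bigcup_{i\in I}A_i$ is adjacent to an end of one of these edges.
\end{theorem}

\begin{theorem}\label{thm:BT}
\begin{itemize}
\item[\rm(i)] {\rm(Brandt and Thomass\'e~\cite{BT}; see also~\cite{LPR})} A maximal triangle-free graph $G$ with $\delta(G)>|G|/3$ is either $3$-colorable or a blowup of a Vega graph. In particular, it is $4$-colorable.
\item[\rm(ii)] {\rm(Goddard and Lyle~\cite{GL}; see also~\cite{Nik})} A maximal $K_r$-free graph $G$ with $\delta(G)>\frac{2r-5}{2r-3}|G|$ is the join of a triangle-free graph and $r-3$ independent sets.
\end{itemize}
\end{theorem}

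\begin{theorem}[Erd\H{o}s~\cite{Erd}]\label{thm:erd}
For fixed $k$, $t$ and $\gamma>0$ and large $n$, every $n$-vertex graph with at least $\gamma n^k$ copies of $K_k$ contains $K_k[t]$.
\end{theorem}

We also use the removal lemma (see~\cite{CF}): an $n$-vertex graph with $o(n^r)$ copies of $K_r$ can be made $K_r$-free by deleting $o(n^2)$ edges.

\section{Auxiliary Lemmas}

The first lemma shows that if a possible neighborhood in a multipartite graph contains few transversal cliques, then many edges are missing.

\begin{lemma}\label{lem:trans}
Let $k\ge2$, and let $G_0$ be a $k$-partite graph with parts $V_1,\dots,V_k$ of sizes $n_1\le\dots\le n_k$ and all non-degrees at most $h$. Let $m$ be the number of non-adjacent pairs with ends in different parts. Let $b\ge1$ and $D\ge h-1$, and put
\[
\sigma=2n_1+n_2-D-h,\qquad \sigma'=n_1+2n_2-D-h .
\]
Suppose that sets $A_i\subseteq V_i$ with $|A_i|\ge b$ and $\sum_i|V_i\setminus A_i|\le D$ have fewer than $b^k$ transversal cliques. Then there are positive integers $a,a'$ with
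\[
a>\sigma-b,\qquad a'>\sigma'-b,\qquad a+a'\ge n_1+n_2-D,\qquad m>aa'-b^2 .
\]
\end{lemma}

\begin{proof}
Choose a smallest non-empty $I\subseteq[k]$ for which there are sets $A_i\subseteq V_i$ ($i\in I$) with $|A_i|\ge b$ and $\sum_{i\in I}|V_i\setminus A_i|\le D$ that have fewer than $b^{|I|}$ transversal cliques. Fix such sets. Clearly $|I|\ge2$.

Let $i\in I$ and $\nu=\min_{j\ne i}n_j\le h$. Suppose that $|A_i|\le2n_i+\nu-D-h-b$. Every $w\in A_i$ has at most $h-n_i$ non-neighbors outside $V_i$, so
\[
\sum_{j\in I\setminus\{i\}}|V_j\setminus(A_j\cap N(w))|\le D-(n_i-|A_i|)+(h-n_i)\le\nu-b\le D .
\]
In particular, each of the sets $A_j\cap N(w)$ has size at least $b$. By the minimality of $I$, they have at least $b^{|I|-1}$ transversal cliques. Summing over $w$ gives a contradiction. Hence $|A_i|>\sigma-b$, and $|A_i|>\sigma'-b$ if $i\ne1$.

Let $a,a'$ be the sizes of the two smallest sets $A_i$, where $a'$ belongs to an index other than $1$. The first three inequalities hold. A non-adjacent pair lies in at most a $1/(aa')$ fraction of all transversals. Thus, if $aa'-m\ge b^2$, there are at least $(aa'-m)b^{|I|-2}\ge b^{|I|}$ transversal cliques, a contradiction.
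\end{proof}

The next two lemmas identify $f$. For $\eta>0$, let $\psi_0(z)=(2z-2\eta)^2+(2\eta-z)^2$ and
\[
\psi(z)=\begin{cases}z^2/2,&0\le z\le4\eta/3,\\ \psi_0(z)-2(2z-3\eta)_+^2,&4\eta/3\le z\le5\eta/3,\end{cases}
\]
and continue $\psi$ linearly with slope $2\eta$ beyond $5\eta/3$. The function $\psi$ is continuously differentiable and is convex on $[0,3\eta/2]$. Moreover, $\psi'\ge2\eta$ on $[7\eta/5,\infty)$, and $\psi\le\psi_0$ on $[4\eta/3,\infty)$.

\begin{lemma}\label{lem:pent}
If a weighting of $C_5$ has total weight $z$, edge weight $e$ and all degrees at least $z-\eta$, then $z\le5\eta/3$ and $z^2-2e\ge\psi(z)$.
\end{lemma}

\begin{proof}
Put $d=z-\eta$. The degrees sum to $2z$, so $z\le5\eta/3$. By Mantel's theorem we may assume that $z\ge4\eta/3$, that is, $d\ge z/4$. We must show that
\begin{equation}\label{eq:pent}
e\le2d(z-2d)+(3d-z)_+^2 .
\end{equation}
Let the weights be $a_1,\dots,a_5$, with $a_1=\rho$ the smallest.

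Suppose first that $\rho=0$. With $X=a_2+a_4$ and $Z=a_3+a_5$, we have $e=XZ-a_2a_5$. If $\max\{X,Z\}\ge2d$, then $e\le2d(z-2d)$ because $2d\ge z/2$. Otherwise, the degree conditions $a_2+a_5\ge d$, $a_3\ge d$ and $a_4\ge d$ give $a_5\ge2d-X>0$ and $a_2\ge2d-Z>0$. Again $e\le XZ-(2d-X)(2d-Z)=2d(z-2d)$.

In general, subtract $\rho$ from all five weights. The new weighting has total $z'=z-5\rho$, degrees at least $d'=d-2\rho$, and edge weight $e-2\rho z'-5\rho^2$. Let $\rho_0=(4d-z)/3$. If $\rho\le\rho_0$, then $d'\ge z'/4$, and the previous paragraph gives
\[
e\le2d'(z'-2d')+2\rho z'+5\rho^2=2d(z-2d)+2(3d-z)\rho-\rho^2,
\]
which implies \eqref{eq:pent}. If $\rho>\rho_0$, Mantel's theorem gives $e\le z^2/4-z\rho/2+5\rho^2/4$. This bound decreases for $\rho\le z/5$, and at $\rho_0$ it equals the previous one.
\end{proof}

\begin{lemma}\label{lem:opt}
Let $\frac{2r-5}{2r-2}\le\delta\le\frac{3r-7}{3r-4}$ and $\eta=1-\delta$. If $y_1,\dots,y_{r-3}\in[0,\eta]$ and $z\ge0$ have sum $1$, then $\sum_iy_i^2+\psi(z)\ge1-2f(r,\delta)$.
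\end{lemma}

\begin{proof}
With $y,s$ as in \eqref{eq:par}, we have $4\eta/3\le s\le5\eta/3$ and $1-2f(r,\delta)=(r-3)y^2+\psi(s)$. This settles $r=3$.

For $r\ge4$, it suffices to minimize $\Phi(z)=(1-z)^2/(r-3)+\psi(z)$ over non-negative $z\ge z_0:=1-(r-3)\eta$. We have $\Phi'(z)\ge0$ for $z\ge\max\{z_0,7\eta/5\}$. If $\eta\le\frac5{5r-8}$, then $y=\eta$ and $s=z_0\ge7\eta/5$, so the minimum is at $s$. Otherwise $z_0\le s=(6\eta+y)/5\le7\eta/5$ and $\Phi'(s)=10s-12\eta-2y=0$. Since $\Phi$ is convex on $[0,7\eta/5]$, the minimum is again at $s$.
\end{proof}

The following lemma is the triangle-free case of Theorem~\ref{thm:four}. The weighting $\omega$ in its proof is due to Brandt and Thomass\'e~\cite{BT}, and linear relations between the classes of Vega blowups were used in~\cite{LPR0}.

\begin{lemma}\label{lem:vega}
If $G$ is an $n$-vertex triangle-free graph with $\chi(G)\ge4$ and $\delta(G)\ge\delta n>n/3$, then $\delta\le10/29$ and
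\[
2e(G)/n^2\le\delta+(10-29\delta)(3-8\delta)/7 .
\]
\end{lemma}

\begin{proof}
We may assume that $G$ is maximal triangle-free, and hence a blowup of a Vega graph. The class sizes give a weighting $\lambda$ of some $\Upsilon_i$ with total weight $1$, in which deleted vertices have weight $0$. Write the degree of a vertex $z$ as $\delta+s_z$. Then $s_z\ge0$ unless $z$ is deleted. Put $t=\delta-1/3>0$ and $S=10-29\delta=1/3-29t$. We must show that $S\ge0$ and
\begin{equation}\label{eq:goal}
\sum_z\lambda(z)s_z\le S(3t+S/7).
\end{equation}

Let $\omega$ take the value $0$ on $y,2i-1$, the value $2$ on $x,0,i-1$, and the value $3$ on the other inner vertices. Let it be $3i-2$ on $a$, $3i-3$ on $b,c,u$, and $3i-4$ on $v,w$. Its total is $27i-25$, and all its degrees are $9i-8$, except that $y$ and $2i-1$ have degree $9i-9$. Double counting gives
\begin{equation}\label{eq:omega}
\sum_z\omega(z)s_z+\lambda(y)+\lambda(2i-1)=1/3-(27i-25)t\le S .
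\end{equation}
In particular $S\ge0$. We use two commuting automorphisms of $\Upsilon_i$. The first is $(x\,y)(a\,u)(b\,v)(c\,w)$. The second acts as $(a\,b)(u\,v)$ on the hexagon and as $j\mapsto2i-1-j$ on the inner vertices.

\mycase{Case 1} $i=2$.

The vertices $o=a$, $(p_1,\dots,p_5)=(4,2,b,u,c)$ and $(q_1,\dots,q_5)=(v,w,0,x,1)$ form a Gr\"otzsch graph. The other two vertices are $w_3:=3$ and $w_4:=y$, and $N(w_j)=\{p_j,q_j,q_{j+2},q_{j+3}\}$. Put $\sigma=s_o$, $\alpha_j=s_{p_j}$ and $\beta_j=s_{q_j}$. Put $\theta_j=\lambda(w_j)$ for $j\in\{3,4\}$ and $\theta_j=0$ otherwise. By the automorphisms, we may assume that $\theta_j\le\lambda(q_j)$.

Write $\alpha=\sum_j\alpha_j$ and $\bar\alpha_j=\alpha_{j+2}+\alpha_{j+3}$, and similarly for $\beta$ and $\theta$. Note that $\bar\theta_3=\bar\theta_4=0$. By \eqref{eq:omega}, $S=S'+\theta$, where $S'=4\sigma+3\alpha+2\beta$. The adjacency matrix of the Gr\"otzsch graph is non-singular, and substitution shows that the eleven degree equations have the solution
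\begin{align*}
\lambda(o)&=12t+2\sigma+\alpha+\beta,\\
\lambda(p_j)&=9t+\sigma+\alpha+\beta-\bar\beta_j+\theta_j,\\
\lambda(q_j)&=6t+\sigma+\alpha-\bar\alpha_j+\bar\beta_j-\theta_j+\bar\theta_j .
\end{align*}
This gives $s_{w_j}=-3t-\alpha_j+\beta_j-\bar\beta_j+\theta_j$ for $j\in\{3,4\}$. Consequently,
\[
\sum_z\lambda(z)s_z=3tS'+2\sigma(\sigma+\alpha+\beta)+\alpha^2+2\alpha\beta+\sum_j(\beta_j-2\alpha_j)\bar\beta_j+\sum_j\theta_j(\theta_j-3t).
\]
Mantel's theorem gives $\sum_j\beta_j\bar\beta_j\le\beta^2/2$. Also,
\[
2S'^2-14\big(2\sigma(\sigma+\alpha+\beta)+\alpha^2+2\alpha\beta+\beta^2/2\big)=4\sigma^2+20\sigma\alpha+4\sigma\beta+(2\alpha-\beta)^2\ge0 .
\]
Finally, $\theta_j\le\lambda(q_j)$ implies $\theta_j-3t\le(\sigma+\alpha+\beta)/2\le S'/4$. So the sum is at most $3tS'+S'^2/7+\theta S'/4\le S(3t+S/7)$.

\mycase{Case 2} $i\ge3$.

Let $L$ be the sum of $s_z$ over the hexagon. Comparing neighborhoods gives the following identities, where the last one holds for inner $j\notin\{0,2i-1\}$:
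\begin{align*}
\lambda(x)&=3t+s_a+s_b+s_c+s_x-s_y,&\lambda(y)&=3t+s_u+s_v+s_w+s_y-s_x,\\
\lambda(0)&=3t+s_a+s_u+s_i+s_0-s_{2i-1},&\lambda(2i-1)&=3t+s_b+s_v+s_{i-1}+s_{2i-1}-s_0,\\
\lambda(j)&=9t+L+s_{j-i}+s_j+s_{j+i}.
\end{align*}
We may assume that $s_y\le s_x$ and $s_{2i-1}\le s_0$. Indeed, for a deleted vertex this follows from the identities, and otherwise we can apply an automorphism.

Let $\theta=\lambda(2i-1)$, and let $m$ be the sum of $s_j$ over the inner vertices $j\notin\{0,i-1,2i-1\}$. These vertices form the progression $i,2i,\dots,3i-2$ with difference $i$. Put $T=2s_x+2s_0+2s_{i-1}+3m+\theta$. Since $\omega\ge5$ on the hexagon, \eqref{eq:omega} gives
\begin{equation}\label{eq:TL}
T+5L\le1/3-56t\le S .
\end{equation}
The identities imply
\begin{gather*}
\lambda(x)+\lambda(y)=6t+L,\qquad \lambda(0)+\lambda(2i-1)\le6t+L+s_i+s_{i-1},\\
\lambda(i-1)\le6t+L+s_{3i-2}+s_0+\theta .
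\end{gather*}
Hence the vertices outside the hexagon contribute at most $3tT+LT/2+q$ to \eqref{eq:goal}, where
\[
q=m^2+2s_0s_i+2s_{i-1}s_{3i-2}+2s_0s_{i-1}+\theta s_{i-1}.
\]
With $P=\max\{s_0,s_{i-1}\}$ and $R=2\min\{s_0,s_{i-1}\}+\theta$, we have
\[
8q\le8m^2+8P(2m+R)=(2P+3m+R)^2-(2P-m-R)^2-4mR\le T^2 .
\]
By \eqref{eq:TL}, this contribution is at most $T(3t+S/7)$.

Each of the pairs $\{a,u\}$, $\{b,v\}$, $\{c,w\}$ has no neighbor in one of the edges $\{i,2i\}$, $\{1,2i\}$, $\{0,i\}$, respectively. So each pair has weight at most $1-2\delta=1/3-2t$. Next, $\lambda(a)-\lambda(u)=s_a-s_u+s_x-s_y$ and $0\le s_x-s_y\le3t+s_u+s_v+s_w$, so $|\lambda(a)-\lambda(u)|\le3t+L$. The same holds for the other two pairs. By \eqref{eq:TL}, we have $t\le1/168$, and every vertex of the hexagon has weight at most
\[
\frac{1/3+t+L}{2}\le\frac15-5t\le\frac5{21}-\frac{40t}7=5(3t+S/7).
\]
The hexagon therefore contributes at most $5L(3t+S/7)$, and \eqref{eq:goal} follows from \eqref{eq:TL}.
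\end{proof}

The last lemma provides the highly chromatic part of the graphs in Theorem~\ref{thm:lower}. It plays the role of the Kneser graph in Hajnal's construction~\cite{ES}, and combines a Zykov-type construction~\cite{Zyk} with concentration of measure.

\begin{lemma}\label{lem:star}
For every $\ell\ge4$ there are a triangle-free graph $\Gamma$ with $\chi(\Gamma)\ge\ell$, an integer $m$, and sets $\Omega(v)\subseteq[m]$ for $v\in V(\Gamma)$, with the following properties. Every $\Omega(v)$ has size at least $(\frac12+\frac1{4\ell})m$, and for every $p\in[m]$ the set $\{v:p\in\Omega(v)\}$ induces a forest of stars.
\end{lemma}

\begin{proof}
Let $m$ be large in terms of $\ell$. We build $\Gamma$ in levels $1,\dots,\ell$. A \emph{candidate} at level $j$ is a tuple $v=(\tau_v;w_1,\dots,w_{j-1})$. Here $\tau_v\in\{0,1,*\}^m$ is a word with at most $m/6$ letters $*$, and each \emph{parent} $w_i$ is a vertex at level $i$. Let $\Omega(v)$ consist of the positions $p$ at which one of the following holds:
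\begin{itemize}
\item $\tau_v(p)\ne0$ and all parents have the letter $0$;
\item $\tau_v(p)=1$, one parent has the letter $*$, and all other parents have the letter $0$.
\end{itemize}
The vertices at level $j$ are the candidates with $|\Omega(v)|\ge(\frac12+\frac1{4\ell})m$. Each vertex is joined to its parents.

If $w$ is a parent of $v$ and $p\in\Omega(v)\cap\Omega(w)$, then $\tau_v(p)=1$ and $\tau_w(p)=*$, and $w$ is the only such parent. This gives the star property. It also gives $|\Omega(v)\cap\Omega(w)|\le m/6$. Three subsets of $[m]$ of size more than $m/2$ cannot have all pairwise intersections this small, so $\Gamma$ is triangle-free.

Generate random words $\tau,\tau_1,\dots,\tau_{\ell-1}$ by choosing, independently at each position, one of $2\ell-1$ equally likely outcomes. In $\ell-1$ outcomes, $\tau$ has $0$ and every $\tau_i$ has $1$. In one outcome, $\tau$ has $*$ and every $\tau_i$ has $0$. For each $i$ there is one outcome in which $\tau$ has $1$, $\tau_i$ has $*$, and the other words have $0$. All these words have the same product distribution $\mu$. Let $\kappa=\frac{\ell}{2\ell-1}-\frac12-\frac1{4\ell}>0$. With probability $1-o(1)$, the word $\tau$ has at most $m/6$ letters $*$ and at least $(\frac12+\frac1{4\ell}+\frac\kappa2)m$ non-zero letters.

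Suppose that $\Gamma$ has a proper coloring with $\ell-1$ colors. We find distinct colors $c_1,\dots,c_\ell$ such that the set $T_i$ of words of level-$i$ vertices of color $c_i$ has $\mu(T_i)\ge1/(2\ell)$, which is absurd.

Assume that $c_1,\dots,c_{j-1}$ have been found. By the bounded differences inequality~\cite{McD}, with probability $1-o(1)$ each $\tau_i$ with $i<j$ is within Hamming distance $\kappa m/(2\ell)$ of the word of a level-$i$ vertex $w_i$ of color $c_i$. For the candidate $v=(\tau;w_1,\dots,w_{j-1})$, the set $\Omega(v)$ then contains all but at most $\kappa m/2$ of the non-zero positions of $\tau$. So $v$ is a vertex, and its color is not among $c_1,\dots,c_{j-1}$. Thus the words of level-$j$ vertices with a new color have measure at least $1/2$, and the pigeonhole principle provides $c_j$.
\end{proof}

\section{Proofs of main results}

Throughout this section, $k=r-1$.

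\subsection{Proof of Theorem \ref{thm:exact}}

We use induction on $n=|G|$, for all $r$ simultaneously. Let $h$ be the largest non-degree in $G$. Call a blowup of $W_r$ \emph{admissible} if its non-degrees are at most $h$. We need an admissible $n$-vertex blowup $B$ with $\bar e(B)\le\bar e(G)$. Observe that if an admissible $B$ arises from $B'$ by adding $j$ vertices, then
\begin{equation}\label{eq:add}
\bar e(B)\le\bar e(B')+j(h-1).
\end{equation}

The complement $\overline G$ has independence number at most $k$ and cannot be covered by $k$ cliques. By K\"onig's theorem, some component of $\overline G$ is neither bipartite nor complete. Hence $h\ge3$. That component has two disjoint edges, so $\overline G$ can be covered by $n-2$ cliques, and $n\ge k+3$. It also has at least as many edges as vertices and independence number at least $2$. Every other component $C$ has at least $|C|-1$ edges. Summing over the components gives $\bar e(G)\ge n-k+2$.

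If $n\le2k+1$, take cycle classes of size $1$ and apex classes of size $1$ or $2$. This blowup is admissible and has $n-k+2$ non-edges. So assume that $n\ge2k+2$.

Let $Q$ be a maximal clique within the set of vertices of non-degree $h$. Then $|Q|\le k$, all non-degrees in $G-Q$ are at most $h-1$, and
\[
\bar e(G)=\bar e(G-Q)+|Q|(h-1).
\]

\mycase{Case 1} $G-Q$ is not $k$-partite.

By induction, there is a blowup $B'$ on $n-|Q|$ vertices with non-degrees at most $h-1$ and $\bar e(B')\le\bar e(G-Q)$. By \eqref{eq:add}, it suffices to add $|Q|$ vertices to $B'$ admissibly. We can add one vertex to each of the $k-2$ apex classes and one to a cycle class. So we may assume that $|Q|=k$.

Suppose that all non-degrees in $B'$ equal $h-1$. Since $\bar e(B')\le\bar e(G-Q)$, the same is true in $G-Q$. Then every vertex of $G$ has at most one, and hence exactly one, non-neighbor in $Q$. Two vertices with the same non-neighbor in $Q$ are non-adjacent, as $G$ is $K_{k+1}$-free. So $G$ is $k$-partite, a contradiction.

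Thus some class of $B'$ has non-degree at most $h-2$. If it is an apex class, we add a second vertex to it. If it is a cycle class, we add one vertex to each apex class and one to each of the two cycle classes not adjacent to it. In both cases we have added $k$ vertices admissibly.

\mycase{Case 2} $G-Q$ is $k$-partite.

Extend a $k$-coloring of $G-Q$ greedily to vertices of $Q$ for as long as possible. Let $Q^*\subseteq Q$ be the set of uncolored vertices, and put $q=|Q^*|\ge1$ and $G_0=G-Q^*$. Let $V_1,\dots,V_k$ be the color classes, with sizes $n_1\le\dots\le n_k$, and let $m$ be the number of non-adjacent pairs between different classes. Then
\[
\bar e(G)=\sum_i\binom{n_i}2+m+q(h-1).
\]
Fix $v\in Q^*$. The sets $A_i=N(v)\cap V_i$ are non-empty, have no transversal clique, and satisfy $\sum_i|V_i\setminus A_i|=h-1$. In particular $m\ge1$.

If $n_k=h$, then $V_k$ is complete to the rest of $G$. So $G-V_k$ is $K_k$-free and not $(k-1)$-partite, which forces $k\ge3$. We apply induction to $G-V_k$ and join the resulting blowup to $V_k$. Hence we may assume that $n_k\le h-1$.

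By \eqref{eq:add}, it suffices to find a blowup $B_0$ on $|G_0|+1$ vertices with
\begin{equation}\label{eq:B0}
\bar e(B_0)\le\sum_i\binom{n_i}2+m+h-1,
\end{equation}
to which $q-1$ vertices can be added admissibly. The apex classes of $B_0$ will be $k-2$ of the sets $V_i$, and each of them can take one more vertex. So only when $q=k$ do we need room for one \emph{extra} vertex.

For $1\le\alpha<z$ and $1\le\beta<x$, let $C(z,x;\alpha,\beta)$ be the blowup of $C_5$ with class sizes
\[
1,\quad\alpha,\quad x-\beta,\quad z-\alpha,\quad\beta .
\]
Its non-degrees are $1+x+z-\alpha-\beta$, $z+\beta$, $x+1$, $z+1$ and $x+\alpha$, in this order. It has $\binom z2+\binom x2+\alpha\beta$ non-edges that avoid the first class.

Suppose first that $n_1=1$. If $n_k\ge3$, replace $V_1,V_k$ by $C(2,n_k-1;1,1)$. Its non-degrees are at most $n_k\le h-1$, so it can take the extra vertex. If $n_k\le2$, then $|G_0|\ge k+2$ forces $n_{k-1}=n_k=2$. Replace $V_{k-1},V_k$ by $C(2,2;1,1)$. The apex class $V_1$ can take the extra vertex because $h\ge3$. In both cases \eqref{eq:B0} holds, as $m\ge1$.

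Now suppose that $n_1\ge2$. Put $h_0=h$ if $q<k$, and $h_0=h-1$ if $q=k$. In the latter case $Q^*=Q$, so in both cases the non-degrees in $G_0$ are at most $h_0$. Thus a vertex of $V_i$ has at most $g_i:=h_0-n_i$ non-neighbors in the other classes. Since $m\ge1$, we have $g_1\ge g_2\ge1$. Put $\tau=n_1+n_2-(h-1)\le n_1$.

\begin{claim}
$\tau\le g_1+g_2$.
\end{claim}

\begin{poc}
Apply Theorem~\ref{thm:hax} to the graph of non-adjacent pairs between the sets $A_i$. The resulting set $I$ has size at least $2$, as the $A_i$ are non-empty. The ends of an edge lie in different classes, so together they have at most $g_1+g_2$ neighbors. Hence
\[
(|I|-1)(g_1+g_2)\ge\sum_{i\in I}|A_i|\ge\tau+(|I|-2)n_2\ge(|I|-1)\tau .\qedhere
\]
\end{poc}

Let $\alpha=\max\{1,\tau-g_1\}$ and $\beta=\max\{1,\tau-\alpha\}$. Then $\alpha\le g_2$, $\beta\le g_1$ and $\alpha+\beta=\max\{2,\tau\}\le n_1$. Apply Lemma~\ref{lem:trans} with $b=1$, $D=h-1$ and $h_0$ in place of $h$, so that $\sigma'\ge\sigma=\tau-g_1$. It gives integers $a,a'\ge\alpha$ with $a+a'\ge\alpha+\beta$ and
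\[
m\ge aa'\ge\alpha(a+a'-\alpha)\ge\alpha\beta .
\]
Replace $V_1,V_2$ by $C(n_1,n_2;\alpha,\beta)$. Its first class has non-degree at most $h$, and the other four have non-degree at most $h_0$. So $B_0$ is admissible and satisfies \eqref{eq:B0}. If $q=k$, then $h_0=h-1$, and we add the extra vertex to the second class, which is adjacent to the first. This completes the proof.\qed

\subsection{Proofs of Theorems \ref{thm:density} and \ref{thm:four}}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:density}}]
By Theorem~\ref{thm:exact}, we may assume that $G$ is a blowup of $W_r$. Let $\eta=1-\delta$. Let the apex classes have sizes $y_in$, and let the cycle classes have total size $zn$. Then $y_i\le\eta$, and Lemma~\ref{lem:pent} gives $z\le5\eta/3$. Hence $1\le(r-4/3)\eta$, that is, $\delta\le\frac{3r-7}{3r-4}$. By Lemmas~\ref{lem:pent} and~\ref{lem:opt},
\[
1-2e(G)/n^2\ge\sum_iy_i^2+\psi(z)\ge1-2f(r,\delta).\qedhere
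\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:four}}]
We may assume that $G$ is maximal $K_r$-free. By Theorem~\ref{thm:BT}, it is the join of $r-3$ independent sets, of sizes $y_in\le\eta n$, and a triangle-free graph $\Gamma$ on $zn$ vertices. Here $\chi(\Gamma)\ge4$ and $z\ge s>3\eta/2$.

Apply Lemma~\ref{lem:vega} to $\Gamma$ with $1-\eta/z>1/3$ in place of $\delta$. It gives $s\le z\le29\eta/19$, and hence $\delta\le\frac{19r-47}{19r-28}$. It also gives
\[
1-2e(G)/n^2\ge\sum_iy_i^2+\phi(z),\qquad\text{where}\quad\phi(z)=\eta z-(29\eta-19z)(8\eta-5z)/7 .
\]
For $z\le29\eta/19$ we have $\phi'(z)=\eta+(297\eta-190z)/7\ge2\eta$. On the other hand, $\sum_i(\eta^2-y_i^2)\le2\eta(z-s)$. So the right-hand side is at least $(r-3)\eta^2+\phi(s)=1-2g(r,\delta)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:H}}

Let $t=|H|$, and let $\xi>0$ be small in terms of $r$ and $\varepsilon$. By Theorem~\ref{thm:erd}, $G$ has $o(n^r)$ copies of $K_r$. By the removal lemma, we can destroy them all by deleting at most $\xi^2n^2/2$ edges. Then delete the at most $\xi n$ vertices that lost more than $\xi n$ edges. Call the resulting graph $G'$, and put
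\[
N=|G'|,\qquad \eta'=\frac{1-\delta+\xi}{1-\xi},\qquad h=\eta'N .
\]
All non-degrees in $G'$ are at most $h$, and every vertex of $G$ has at most $h$ non-neighbors in $V(G')$.

By the Erd\H{o}s--Stone theorem, $f(r,\delta)+\varepsilon\le\frac{r-2}{2r-2}+o(1)$. Since $f$ is continuous, $\delta$ is bounded away from $\frac{2r-5}{2r-2}$ in terms of $\varepsilon$. So for small $\xi$ the value $f':=f(r,1-\eta')$ is defined, and
\[
e(G')\ge e(G)-2\xi n^2\ge(f'+\varepsilon/2)N^2 .
\]
By Theorem~\ref{thm:density}, $G'$ is $k$-partite. As $\xi$ is arbitrary, this proves (a).

Let $V_1,\dots,V_k$ be the parts of $G'$, and define $n_i,m,\sigma,\sigma'$ as in Lemma~\ref{lem:trans}, with $D=h$. Since $n_2\le h$, we have $\sigma\le\sigma'\le n_1$.

\begin{claim}\label{cl:sigma}
$\sigma>0$ and $\sigma\sigma'\ge m+\varepsilon N^2/2$.
\end{claim}

\begin{poc}
Define $\psi_0$ and $\psi$ with the parameter $\eta'$, and put $z=(n_1+n_2)/N$. We check that
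\[
n_1^2+n_2^2+2\sigma_+\sigma'\ge\psi(z)N^2 .
\]
This is clear if $z\le4\eta'/3$, as then $\sigma\le0$ and $\psi(z)=z^2/2$. Let $z>4\eta'/3$. If $\sigma>0$, the left side equals $\psi_0(z)N^2$. If $\sigma\le0$, then $n_1/N\le2\eta'-z\le z/2$, so the left side is at least $\psi_0(z)N^2$.

Lemma~\ref{lem:opt} now gives $\sum_in_i^2+2\sigma_+\sigma'\ge(1-2f')N^2$. Compare this with
\[
\sum_in_i^2+2m=N^2-2e(G')\le(1-2f'-\varepsilon)N^2 .\qedhere
\]
\end{poc}

It follows that $n_1>h/2\ge N/(2k)$ and $n_1+n_2>4h/3$. Put $b=\varepsilon N/10$. Then $\sigma\ge5b$, and
\[
(\sigma-b)(\sigma'-b)-b^2\ge\sigma\sigma'-2bN\ge m+3bN .
\]
Lemma~\ref{lem:trans} therefore yields the following.
\begin{itemize}
\item[$(\star)$] Any sets $A_i\subseteq V_i$ with $|A_i|\ge b$ and $\sum_i|V_i\setminus A_i|\le h$ have at least $b^k$ transversal cliques in $G'$.
\end{itemize}

Partition $V(G)$ into $U_0,U_1,\dots,U_k$ as follows. A vertex goes into $U_i$ for the least $i\ge1$ such that it has fewer than $b$ neighbors in $V_i$. It goes into $U_0$ if there is no such $i$. By $(\star)$, the neighborhood of each vertex of $U_0$ contains at least $b^k$ copies of $K_k$.

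Let $u,v\in U_i$ with $i\ge1$, and put $C_j=N(u)\cap N(v)\cap V_j$ for $j\ne i$. Then
\begin{equation}\label{eq:E}
\sum_{j\ne i}|V_j\setminus C_j|\le E:=2(h-n_i+b),\qquad\text{and}\qquad n_j-E\ge\sigma-2b\ge3b\quad\text{for }j\ne i .
\end{equation}
In particular $|C_j|\ge3b$ and $E\le h$.

\begin{proof}[\textbf{Proof of (b)}]
The graph $H$ is contained in $K_1\vee K_k[t]$, and also in $K_k[t]$ with one edge added inside a class. By Theorem~\ref{thm:erd}, the first fact gives $U_0=\varnothing$. Suppose that $uv$ is an edge inside $U_i$. Apply $(\star)$ to $V_i$ and the sets $C_j$, and then apply Theorem~\ref{thm:erd}. We obtain a copy of $K_k[t+2]$ with one class in $V_i$ and the others in the sets $C_j$. Together with $uv$, it contains $H$. So $U_1,\dots,U_k$ form a proper coloring of $G$.
\end{proof}

For (c), let $\mathcal K$ be the set of $(k-1)$-cliques of $G'$. Say that $K\in\mathcal K$ \emph{sees} a set of vertices of $G$ if each of them is adjacent in $G$ to all of $K$.

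\begin{claim}\label{cl:see}
There is $c=c(k)>0$ such that the following hold.
\begin{itemize}
\item[\rm(i)] For $i\ge1$, every pair $u,v\in U_i$ is seen by at least $c\varepsilon N^{k-1}$ cliques.
\item[\rm(ii)] Every vertex of $G$ is seen by at least $cN^{k-1}$ cliques.
\end{itemize}
\end{claim}

\begin{poc}
For $k=2$, part (i) follows from \eqref{eq:E}, and part (ii) from $N-h>N/4$. Let $k\ge3$. As in Lemma~\ref{lem:trans}, subsets of distinct parts have at least $(aa'-m)\Pi$ transversal cliques, where $a,a'$ are the two smallest sizes and $\Pi$ is the product of the other sizes.

(i) For distinct $j,l\ne i$, concavity and \eqref{eq:E} give
\[
|C_j||C_l|\ge\min\{(n_j-E)n_l,\ (n_l-E)n_j\}\ge(\sigma-2b)n_1\ge m+3bN .
\]
Also $|C_j|+|C_l|\ge n_1$, so all the sets $C_j$ except the smallest have size at least $N/(4k)$. This proves (i).

(ii) Let $a_1\le\dots\le a_k$ be the sizes of the sets $N(v)\cap V_i$. We discard the smallest set. Write $n_1+n_2=xh$, so that $x>4/3$. Then $a_1+a_2\ge(x-1)h$ and $a_1+a_2+a_3\ge(3x/2-1)h$. Hence
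\[
a_3\ge a_2\ge(x-1)h/2>h/6\qquad\text{and}\qquad a_2+a_3\ge(x-2/3)h ,
\]
which give $a_2a_3\ge(x-1)(3x-1)h^2/12$.

We have two bounds on $m$. First, $m\le\sigma\sigma'\le(3x-4)^2h^2/4$. Second, $f(r,\cdot)$ is non-increasing by Theorem~\ref{thm:density} and Construction~\ref{con:five}. So $1-2f'\le\frac3{3k-1}\le\eta'$, and
\[
m\le\frac12\Big(\frac3{3k-1}-\frac1k\Big)N^2=\frac{N^2}{2k(3k-1)}\le\frac{h^2}6 .
\]
Using the first bound for $x\le8/5$ and the second for $x\ge8/5$, we obtain $a_2a_3-m\ge h^2/50$. Since $h\ge N/k$, this proves (ii).
\end{poc}

\begin{proof}[\textbf{Proof of (c)}]
There is a tree $F$ on $t$ vertices with $H\subseteq F\vee K_{k-1}[t]$. By Theorem~\ref{thm:erd},
\begin{equation}\label{eq:few}
\text{every copy of $F$ in $G$ is seen by only $o(N^{k-1})$ cliques,}
\end{equation}
uniformly over all copies.

We first bound $\chi(G[U_i])$ for $i\ge1$, by a quantitative form of the argument of~\cite[Lemma~10]{ABGKM}. Put $p=c\varepsilon$, and suppose that $G[U_i]$ has a subgraph $J$ with minimum degree at least $8t/p$. Choose $K\in\mathcal K$ uniformly at random, and consider the graph of edges of $J$ seen by $K$. Repeatedly delete from it any vertex $v$ whose current degree is less than $p\,d_J(v)/4$, and call the result $J_K$. At most $p\,e(J)/2$ edges are lost, so Claim~\ref{cl:see}(i) gives $\mathbb E\,e(J_K)\ge p\,e(J)/2$.

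Independently of $K$, map $F$ into $J$ at random. Send one edge of $F$ to a uniformly random ordered edge of $J$. Send each further vertex to a uniformly random $J$-neighbor of the image of its predecessor in $F$. A vertex $v$ of $J_K$ has at least $p\,d_J(v)/4-t\ge p\,d_J(v)/8$ unused neighbors in $J_K$. So the map embeds $F$ in $J_K$ with probability at least $(p/2)(p/8)^{t-2}$. Some copy of $F$ is therefore seen by at least this fraction of $\mathcal K$. As $|\mathcal K|\ge cN^{k-1}$, this contradicts \eqref{eq:few}. Hence $\chi(G[U_i])\le8t/p+1$.

It remains to color $U_0$. Let $L=\lceil t(10/\varepsilon)^k\rceil$, and suppose that $U_0$ has $L$ vertices. Each has at least $(\varepsilon/10)^kN^k$ cliques $K_k$ in its neighborhood. By convexity, some $t$ of them have at least $N^k/\binom Lt$ such cliques in their common neighborhood. Theorem~\ref{thm:erd} then gives $K_{k+1}[t]\supseteq H$, a contradiction. So $|U_0|<L$.

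In particular, the number of copies of $F$ in $G[U_0]$ is bounded independently of $n$. Discard from $\mathcal K$ the $o(N^{k-1})$ cliques that see one of them. Each remaining clique sees an $F$-free, and hence $t$-colorable, subset of $U_0$. By Claim~\ref{cl:see}(ii), every vertex of $U_0$ lies in at least a $c/2$ fraction of these subsets. Choosing greedily, we cover $U_0$ with $O_k(\log L)$ of them. Altogether,
\[
\chi(G)\le k(8t/p+1)+O_k(t\log L)=O_H(1/\varepsilon).\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

Let $\eta,y,s$ be as in \eqref{eq:par}, and put $x=2s-2\eta$ and $z=2\eta-s$. In the given range of $\delta$ we have $4\eta/3<s\le3\eta/2$. So $z<x\le\eta$ and $x/2+z=\eta$. The complete multipartite graph with weights $x,z,y,\dots,y$ has edge weight $f(r,\delta)$.

Let $\ell$ be large, put $\gamma=x/(4\ell)$, and take $\Gamma,m,\Omega$ from Lemma~\ref{lem:star}. Let $Y_1,\dots,Y_{r-3}$ be independent sets of size $\lfloor yn\rfloor$. Split the remaining vertices outside $\Gamma$ into independent sets $X$ and $Z$, of sizes $(x-\gamma)n+O(1)$ and $(z+\gamma)n+O(1)$. Divide $X$ into almost equal sets $X_1,\dots,X_m$. Form $G_0$ from $\Gamma$ by joining $X$ completely to $Z$, and each $v\in V(\Gamma)$ to the sets $X_p$ with $p\in\Omega(v)$. Let $G=G_0\vee Y_1\vee\dots\vee Y_{r-3}$.

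A vertex of $\Gamma$ has non-degree at most
\[
\Big((x-\gamma)\Big(\frac12-\frac1{4\ell}\Big)+z+\gamma\Big)n+O(1)=\Big(\eta+\frac\gamma2-\frac{x-\gamma}{4\ell}\Big)n+O(1)<\eta n .
\]
The other non-degrees are at most $\eta n$ as well, because $y\le\eta$, $x-\gamma<\eta$ and $z+\gamma<\eta$. So $\delta(G)\ge\delta n$. Moreover, $\chi(G)\ge\ell$ and
\[
e(G)\ge\big(f(r,\delta)+\gamma(x-z-\gamma)-o(1)\big)n^2\ge\big(f(r,\delta)+c'/\ell\big)n^2
\]
for some $c'=c'(r,\delta)>0$. We take $\ell=\lfloor c'/\varepsilon\rfloor$.

It remains to check that $G$ is $H$-free. Every triangle of $G_0$ meets $X$, and the neighborhood in $G_0$ of a vertex of $X$ induces a forest of stars. So every triangle of $G_0$ has a vertex with no $P_4$ in its neighborhood. Both $P_4\vee\overline{K_2}$ and $K_3[2]$ have a triangle all of whose vertices have a $P_4$ in their neighborhoods. Hence $G_0$ contains neither graph.

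If $H\subseteq G$, then deleting $r-3$ independent sets from $H$ leaves a subgraph of $G_0$. Each of these sets lies in the $P_4$ or in one class of $K_{r-2}[2]$. If none of them meets the $P_4$, a copy of $P_4\vee\overline{K_2}$ survives. If exactly one does, then two classes and two vertices of the path survive. If more than one does, then three classes survive. In the last two cases a copy of $K_3[2]$ remains. Each case is a contradiction, which completes the proof.\qed

\end{document}
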